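\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bPhi}{{\boldsymbol\Phi}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\av}{\frac1{|\Phi_N|}\sum_{n\in\Phi_N}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\title{An Inverse Theorem for Infinite Sumsets:\\ Distality Is the Only Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
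Suppose that a set $A$ of integers has an ergodic Furstenberg system that is not distal. We show that membership in $A$ can then be prescribed at will on all the finite sums of an infinite sequence, up to a shift depending only on the number of terms. The density that must be erased to destroy this property is exactly the distance from $A$ to the distal factor. For sums of at most two terms the same results hold with the Kronecker factor.
\end{abstract}

\section{Introduction}

Erd\H os conjectured that a set of integers of positive density contains a sum $B+C$ of two infinite sets. This was proved by Moreira, Richter and Robertson~\cite{MRR}, and Host~\cite{H} recast the proof in ergodic theory. The theorems that followed place larger and larger families of sums inside the given set. Here we choose freely, for each sum, whether it falls inside or outside, and we identify what can prevent this.

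Let $\CF$ be the family of nonempty finite subsets of $\N=\{1,2,\dots\}$, and write $b_F=\sum_{i\in F}b_i$. The \emph{Furstenberg measures} of $A\subset\N$ are the shift invariant measures on $\{0,1\}^\Z$ for which $\one_A$ is generic along some F\o lner sequence.

\begin{theorem}
\label{th:main}
Assume that $A\subset\N$ has an ergodic Furstenberg measure that is not distal. Then for every family $\CH\subset\CF$ there exist positive integers $b_1<b_2<\cdots$ and integers $0\leq t_1\leq t_2\leq\cdots$ such that, for every $F\in\CF$,
$$
t_{|F|}+b_F\in A\quad\text{if and only if}\quad F\in\CH .
$$
For any given $K$ we can also require that $t_1=\dots=t_K$.
\end{theorem}

Distal systems have zero entropy. By the variational principle, the theorem therefore applies whenever the number of words of length $n$ occurring in $\one_A$ grows exponentially. It also applies to sets of very low complexity, such as the one defined by the weakly mixing Chacon sequence.

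For sums of two terms a weaker hypothesis suffices. This gives an induced form of the $B+B+t$ theorem of~\cite{KMRR2}.

\begin{theorem}
\label{th:graph}
Assume that $A\subset\N$ has an ergodic Furstenberg measure that does not have discrete spectrum. Then for every graph on $\N$ there exist positive integers $b_1<b_2<\cdots$ and $t\geq0$ such that, for $i\neq j$, we have $t+b_i+b_j\in A$ if and only if $\{i,j\}$ is an edge.
\end{theorem}

Both results have a sharp converse, which we state for any number of sets.

\begin{definition*}
A tuple $(A_1,\dots,A_r)$ of subsets of $\N$ is \emph{universal} if for every coloring $\chi\colon\CF\to\{1,\dots,r\}$ there exist positive integers $b_1<b_2<\cdots$ and integers $0\leq t_1\leq t_2\leq\cdots$ with
\begin{equation}
\label{eq:univ}
t_{|F|}+b_F\in A_{\chi(F)}
\end{equation}
for every $F\in\CF$. It is \emph{$k$-universal} if, for every $\chi$, we can satisfy~\eqref{eq:univ} for all $F$ with $|F|\leq k$, and with $t_1=\dots=t_k$.
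\end{definition*}

We view $a=(\one_{A_1},\dots,\one_{A_r})$ as a point of the shift $(\{0,1\}^r)^\Z$. Then $A_c$ is the set of visit times of $a$ to a cylinder $E_c$. Let $\mu$ be an ergodic measure for which $a$ is generic along some F\o lner sequence. For $L\subset\N$, let $\dd_\mu(L)$ be the infimum of the upper densities of $L$ along all such F\o lner sequences. Let $\CD$ be the maximal distal factor of $\mu$ and $\CK$ its Kronecker factor. For a factor $\CY$ we put
\begin{equation}
\label{eq:delta}
\delta(\CY)=\int\min_{1\leq c\leq r}\E_\mu(\one_{E_c}\mid\CY)\,d\mu .
\end{equation}

\begin{theorem}
\label{th:exact}
With this notation,
\begin{align*}
\inf\bigl\{\dd_\mu(L)\colon (A_1\setminus L,\dots,A_r\setminus L)\text{ is not universal}\bigr\}&=\delta(\CD);\\
\inf\bigl\{\dd_\mu(L)\colon (A_1\setminus L,\dots,A_r\setminus L)\text{ is not $2$-universal}\bigr\}&=\delta(\CK).
\end{align*}
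\end{theorem}

For the pair $(A,\N\setminus A)$, the number $\delta(\CY)$ is the distance in measure from $E_1$ to the $\CY$-measurable sets. Infinite sumsets thus give a combinatorial description of Furstenberg's distal factor. Finite configurations are governed instead by the nilfactors~\cite{HK1}, and the difference is already visible with three terms. The Thue--Morse sequence is Gowers uniform of every order~\cite{Ko}, and yet:

\begin{proposition}
\label{prop:morse}
Let $A$ be the set of integers with an odd sum of binary digits. The pair $(A,\N\setminus A)$ is $2$-universal but not $3$-universal.
\end{proposition}

The earlier sumset theorems belong to the case $r=1$. Kra, Moreira, Richter and Robertson found sums of $k$ infinite sets in every set of positive density~\cite{KMRR1}, and then proved that such a set is $k$-universal for every $k$~\cite{KMRR2,KMRR3}. Hern\'andez, Kousek and Radi\'c~\cite{HKR} treated all $k$ at once, with shifts $t_k$. An example of Straus shows that these shifts cannot all be taken equal. Extensions to abelian groups are in~\cite{AJS,LS}. Prescribing arbitrary values on the translates of a single infinite set is the subject of the theory of tame systems, where discrete spectrum also appears~\cite{Hu,KL}.

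We owe several tools to these works. The use of continuous factor maps and of the Kronecker factor follows~\cite{H}. The measure $\sigma$ of Section~\ref{sec:sigma}, and the idea of deriving its recurrence from Furstenberg's multiple recurrence theorem, come from~\cite{KMRR3}. Proposition~\ref{prop:key} is a variant of the recurrence properties used in~\cite{KMRR3,HKR}, and we prove it in full. The new points are the inductions of Sections~\ref{sec:good} and~\ref{sec:graph}, which keep all patterns available simultaneously, and the descent along the distal tower in Section~\ref{sec:converse}.

We do not determine the exact threshold for $k$-universality when $k\geq3$ is fixed. The proofs suggest that it is given by the maximal distal factor of order $k-1$.

In Section~\ref{sec:prelim} we reduce Theorems~\ref{th:main} and~\ref{th:graph} to a dynamical statement, which is established in Sections~\ref{sec:distal} and~\ref{sec:graph}. Sections~\ref{sec:converse} and~\ref{sec:morse} deal with Theorem~\ref{th:exact} and Proposition~\ref{prop:morse}.

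\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $b_\emptyset=0$. Functions are real valued.

\subsection{F\o lner sequences and generic points}

By a F\o lner sequence $\bPhi=(\Phi_N)$ we mean intervals of $\N$ with $|\Phi_N|\to\infty$. A topological system $(X,T)$ consists of a compact metric space and a homeomorphism. The point $a$ is \emph{generic for $\mu$ along $\bPhi$} if $\av f(T^na)\to\int f\,d\mu$ for all continuous $f$.

If the forward orbit closure of $a$ contains a point generic for $\mu$, then $a$ is generic for $\mu$ along some F\o lner sequence, since its orbit shadows long pieces of the orbit of that point. In particular this holds for every ergodic measure carried by the forward orbit closure of $a$.

\begin{lemma}[{\cite[Proposition 6.1]{HK2}}]
\label{lem:cont}
Let $a\in X$ be generic for an ergodic measure $\mu$ along some F\o lner sequence. Let $(Y,S)$ be a topologically distal system and $\pi\colon X\to Y$ a measurable map with $\pi\circ T=S\circ\pi$ almost everywhere. Then there exists $y_0\in Y$ such that $(a,y_0)$ is generic, along some F\o lner sequence, for the image of $\mu$ under $x\mapsto(x,\pi(x))$.
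\end{lemma}

\begin{proof}
Take a generic point $(x,y)$ of the image measure, with $x$ in the support of $\mu$. There is a net $(n_i)$ in $\N$ such that $T^{n_i}a\to x$ and $S^{n_i}$ converges pointwise to a map $p$. By Ellis's theorem $p$ is a bijection. For $y_0=p^{-1}(y)$, the point $(x,y)$ lies in the forward orbit closure of $(a,y_0)$.
\end{proof}

Passing to $X\times Y$, we can therefore assume that $\pi$ is continuous and commutes with the transformations everywhere. This changes neither the measure preserving system nor the visit times of $a$.

We also use the following remark, which is proved by approximation in $L^1$.
\begin{itemize}
\item[($*$)]
Let $\rho_N\to\rho$ weakly, on a finite product of compact metric spaces. Assume that, for $j$ in some set $J$ of coordinates, the $j$-th marginals of the $\rho_N$ are bounded above by a fixed finite measure. Then $\int G\prod_{j\in J}f_j(x_j)\,d\rho_N\to\int G\prod_{j\in J}f_j(x_j)\,d\rho$ for continuous $G$ and bounded Borel $f_j$.
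\end{itemize}

\subsection{The distal factor and the nilfactor}

Let $(X,\mu,T)$ be ergodic. By the Furstenberg--Zimmer theorem~\cite{F2,Z}, $X$ is a weakly mixing extension of its maximal distal factor $\CD$. That is, its relatively independent square over $\CD$ is ergodic. The mean ergodic theorem in this square gives, for bounded $f,g$ and every F\o lner sequence,
\begin{equation}
\label{eq:wm}
\av\bigl\|\E(f\cdot g\circ T^n\mid\CD)-\E(f\mid\CD)\cdot\E(g\mid\CD)\circ T^n\bigr\|_{L^1(\mu)}\to0 .
\end{equation}

The factor generated by all the Host--Kra factors is contained in $\CD$. By~\cite{HK1} it has a model $(Z,m_Z,S)$ that is an inverse limit of minimal nilsystems, and so is topologically distal. We call it the \emph{nilfactor}. We need two facts about it.
\begin{itemize}
\item[(N1)]
Let $\Z$ or $\Z^2$ act on a product of copies of $Z$, each generator acting on each coordinate by a power of $S$. Then every orbit closure is uniquely ergodic.
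\item[(N2)]
Let $g_0,\dots,g_d$ be bounded functions on an ergodic system $(\Omega,\rho,R)$. Assume that one of them is the lift, by a factor map $\Omega\to X$, of a function $g$ with $\E(g\mid Z)=0$. Then
$$
\frac1M\sum_{m=1}^M\Bigl|\int\prod_{j=0}^dg_j\circ R^{jm}\,d\rho\Bigr|\to0 .
$$
\end{itemize}
For nilsystems (N1) is proved in~\cite{Le}, and it passes to inverse limits. In (N2) all the Host--Kra seminorms of $g$ vanish~\cite{HK1}. So do those of its lift, and~\cite[Corollary 4.5]{BHK} applies.

Finally we recall the multiple recurrence theorem~\cite{F2}: in any measure preserving system $(\Omega,\rho,R)$, if $\rho(U)>0$ then for every $d$
$$
\liminf_{M\to\infty}\frac1M\sum_{m=1}^M\rho(U\cap R^{-m}U\cap\dots\cap R^{-dm}U)>0.
$$

\subsection{The key dynamical result}

\begin{theorem}
\label{th:dyn}
Let $(X,T)$ be a topological system, and let $a\in X$ be generic for an ergodic measure $\mu$ along a F\o lner sequence. Let $E_1,\dots,E_r$ be clopen sets, let $A_c=\{n\in\N\colon T^na\in E_c\}$, and define $\delta$ by~\eqref{eq:delta}.
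\begin{itemize}
\item[(i)] If $\delta(\CD)>0$ then $(A_1,\dots,A_r)$ is universal. For any given $K$ we can take $t_1=\dots=t_K$.
\item[(ii)] If $\delta(\CK)>0$ then $(A_1,\dots,A_r)$ is $2$-universal.
\end{itemize}
\end{theorem}

To deduce Theorems~\ref{th:main} and~\ref{th:graph}, take $X=\{0,1\}^\Z$, $a=\one_A$, $E_1=\{x\colon x(0)=1\}$ and $E_2=X\setminus E_1$. If $\delta(\CY)=0$ then $E_1$ is $\CY$-measurable. Since the translates of $E_1$ generate the Borel sets, $\CY$ is then the whole system. The hypotheses of the two theorems exclude this for $\CY=\CD$ and $\CY=\CK$ respectively.

In both parts of the proof, for a finite set $P\subset\Z$ and a map $\tau\colon P\to[r]$, we consider the clopen set
$$
E_\tau=\bigcap_{p\in P}T^{-p}E_{\tau(p)} .
$$

\section{Proof of Theorem~\ref{th:dyn}(i)}
\label{sec:distal}

We fix a coloring $\chi$ and an integer $K\geq2$. By Lemma~\ref{lem:cont} we assume that the map $\pi\colon X\to Z$ to the nilfactor is continuous. Let $\bPhi$ be a F\o lner sequence along which $a$ is generic for $\mu$. We write $\mu=\int\mu_z\,dm_Z(z)$ for the disintegration over $Z$, and $\bar f(z)=\int f\,d\mu_z$.

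\subsection{Construction of the measure $\sigma$}
\label{sec:sigma}

On any product of copies of $Z$ or of $X$ indexed by integers, let $Q$ act on a coordinate of index $j$ by $S^j$ or $T^j$. For $t\geq0$, consider the point of $Z^\Z$ all of whose coordinates equal $\pi(T^ta)$. Let $\xi_t$ be the unique $Q$-invariant probability on its orbit closure under $Q$. For $j\geq1$, the $j$-th marginal $\nu$ of $\xi_t$ is $S^j$-invariant. Hence $\frac1j\sum_{i=0}^{j-1}S^i\nu=m_Z$, and $\nu\leq j\,m_Z$. We can therefore define a measure on $X^\N$ by
$$
\sigma_t=\int\mu_{z_1}\times\mu_{z_2}\times\cdots\,d\xi_t(z).
$$
It is $Q$-invariant, and its $j$-th marginal is at most $j\mu$.

\begin{lemma}
\label{lem:start}
If $f\geq0$ is bounded and $\int f\,d\mu>0$, then $\int\prod_{j=1}^Kf(x_j)\,d\sigma_t>0$ for some $t\geq0$.
\end{lemma}

\begin{proof}
We work on $Z^K$, with coordinates indexed by $[K]$. Let $\lambda$ be the image of $m_Z$ on the diagonal. Every weak limit point of $\frac1M\sum_{t=1}^M\xi_t$ or of $\frac1M\sum_{m=1}^MQ^m\lambda$ is invariant under $Q$ and $S\times\dots\times S$. It is carried by the orbit closure of $(\pi(a),\dots,\pi(a))$ under these two maps. By (N1) the two sequences have the same limit, and by ($*$)
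$$
\lim_{M\to\infty}\frac1M\sum_{t=1}^M\int\prod_{j=1}^Kf(x_j)\,d\sigma_t
=\lim_{M\to\infty}\frac1M\sum_{m=1}^M\int\prod_{j=1}^K\bar f(S^{jm}z)\,dm_Z(z).
$$
The right hand side is positive by multiple recurrence.
\end{proof}

We apply the lemma to $f=\min_c\E(\one_{E_c}\mid\CD)$ and replace $a$ by $T^ta$. This only adds $t$ to all the shifts that we construct. From now on $\xi=\xi_0$ and $\sigma=\sigma_0$, and
\begin{equation}
\label{eq:start}
\int\prod_{j=1}^K\min_c\E(\one_{E_c}\mid\CD)(x_j)\,d\sigma>0 .
\end{equation}

\subsection{The joining $\rho$}

\begin{proposition}
\label{prop:key}
Let $f_j\colon X\to[0,1]$, $j\geq0$, be Borel functions, equal to $1$ for $j=0$ and for all large $j$, with $\int\prod_{j\geq1}f_j(x_j)\,d\sigma>0$. Let $g\colon X\to[0,1]$ be continuous, with $\bar g\geq\bar f_1$ almost everywhere. Then
\begin{gather}
\label{eq:plus}
\limsup_{N\to\infty}\av g(T^na)\int\prod_{j\geq1}f_j(x_j)f_{j+1}(T^nx_j)\,d\sigma>0;\\
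\label{eq:minus}
\limsup_{N\to\infty}\av \int\prod_{j\geq1}f_j(x_j)f_{j-1}(T^nx_j)\,d\sigma>0 .
\end{gather}
\end{proposition}

\begin{proof}
Choose $d\geq2$ with $f_j=1$ for $j\geq d$. For~\eqref{eq:plus} we put $e=1$ and $g_0=g$. For~\eqref{eq:minus} we put $e=-1$ and $g_0=1$. In both cases let $g_j=f_{j+e}$ for $1\leq j\leq d$, and let $F(x)=\prod_{j=1}^df_j(x_j)$.

Let $x$ have law $\sigma$, and let $n$ be independent of $x$ and uniform in $\Phi_N$. Let $\rho_N$ be the law of
$$
(x_1,\dots,x_d;\,x'_0,x'_1,\dots,x'_d)=(x_1,\dots,x_d;\,T^na,T^nx_1,\dots,T^nx_d).
$$
Along a subsequence, $\rho_N$ converges to a measure $\rho$. By ($*$), along this subsequence the average under study converges to
$$
I=\int F(x)\prod_{j=0}^dg_j(x'_j)\,d\rho .
$$

The measure $\rho$ is invariant under $Q$, which acts by $T^j$ on $x_j$ and on $x'_j$. It is also invariant under the map $R$ that fixes every $x_j$ and applies $T$ to every $x'_j$. Each $x'_j$ has law $\mu$ under $\rho$. For $j=0$ this is the genericity of $a$. For $j\geq1$ the law of $x'_j$ is invariant and at most $j\mu$, and $\mu$ is ergodic.

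\medskip\noindent\emph{Reduction to the nilfactor.}
Let $\rho=\int\rho_\omega\,d\omega$ be the ergodic decomposition under $R$. As $\mu$ is ergodic, each $x'_j$ has law $\mu$ under almost every $\rho_\omega$. The function $F\circ Q^m$ is $R$-invariant. Hence for bounded $h_0,\dots,h_d$ and every $m$, invariance under $Q^m$ gives
$$
\Bigl|\int F(x)\prod_{j=0}^dh_j(x'_j)\,d\rho\Bigr|
\leq\int\Bigl|\int\prod_{j=0}^dh_j(T^{jm}x'_j)\,d\rho_\omega\Bigr|\,d\omega .
$$
Averaging over $m$ and using (N2), we see that the left hand side is zero if $\bar h_j=0$ for some $j$. So in $I$ we can replace each $g_j$ by $\bar g_j\circ\pi$.

By the definition of $\sigma$, for every continuous function $G$ on $Z^{d+1}$,
$$
\int F(x)\,G(\pi x'_0,\dots,\pi x'_d)\,d\rho_N=\int\prod_{j=1}^d\bar f_j(\pi x_j)\,G(\pi x'_0,\dots,\pi x'_d)\,d\rho_N .
$$
By ($*$) the same identity holds for $\rho$, and it then extends to bounded Borel $G$. If $\bar\rho$ is the image of $\rho$ in $Z^{2d+1}$, we obtain
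$$
I=\int\prod_{j=1}^d\bar f_j(z_j)\prod_{j=0}^d\bar g_j(z'_j)\,d\bar\rho .
$$

\medskip\noindent\emph{A second description of $\bar\rho$.}
Let $w\in Z^{2d+1}$ be the point with all coordinates equal to $\pi(a)$, and let $W$ be its orbit closure under $Q$ and $R$. Since $\pi$ is continuous, $\bar\rho$ is carried by $W$. By (N1) it is the only probability on $W$ invariant under both maps.

Let $\eta$ be the image of $\xi$ under
$$
z\mapsto(z_1,\dots,z_d;\,z_e,z_{1+e},\dots,z_{d+e}).
$$
This map sends $(S^{jm}\pi(a))_{j\in\Z}$ to $(QR^e)^mw$. Thus $\eta$ is carried by $W$ and is invariant under $QR^e$. It follows that $\frac1M\sum_{h=1}^MR^h\eta\to\bar\rho$.

We apply ($*$) to this convergence, which is allowed because $g_j=1$ whenever $j+e\leq0$. Using $\bar g\geq\bar f_1$ in the case $e=1$, we get in both cases
$$
I\geq\limsup_{M\to\infty}\frac1M\sum_{h=1}^M\int\prod_{j=1}^d\bar f_j(z_j)\,\bar f_j(S^hz_j)\,d\xi .
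$$

\medskip\noindent\emph{Positivity.}
By hypothesis there is $\theta>0$ such that the set $U=\{z\colon\bar f_j(z_j)\geq\theta\text{ for }1\leq j\leq d\}$ has $\xi(U)>0$. If $d!$ divides $h$, then $S^hz_j$ is the $j$-th coordinate of $Q^{h/j}z$. The last integral is then at least
$$
\theta^{2d}\,\xi\Bigl(U\cap\bigcap_{j=1}^dQ^{-h/j}U\Bigr).
$$
Multiple recurrence for $(\xi,Q)$ gives $I>0$.
\end{proof}

\subsection{Using the distal factor}
\label{sec:good}

For a finite set $P\subset\Z$ we define
$$
\Delta_P=\min_{\tau\colon P\to[r]}\E(\one_{E_\tau}\mid\CD),\qquad\Delta_\emptyset=1 .
$$
This function is positive on the fibers over $\CD$ in which every pattern on $P$ has positive measure. Note that $\Delta_{P'}\geq\Delta_P$ when $P'\subset P$.

Let $P,P'$ be finite sets. For large $n$, the sets $P$ and $n+P'$ are disjoint, and the patterns on their union correspond to the sets $E_\tau\cap T^{-n}E_{\tau'}$, with $\tau$ and $\tau'$ arbitrary. For nonnegative numbers we have $\min_{\tau,\tau'}u_\tau v_{\tau'}=\min_\tau u_\tau\cdot\min_{\tau'}v_{\tau'}$. Applying~\eqref{eq:wm} to each pair $(\tau,\tau')$, we obtain
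\begin{equation}
\label{eq:product}
\av\bigl\|\Delta_{P\cup(n+P')}-\Delta_P\cdot\Delta_{P'}\circ T^n\bigr\|_{L^1(\mu)}\to0 .
\end{equation}

We say that a sequence $(P_j)_{j\geq1}$ of finite sets, empty for all large $j$, is \emph{good} if
$$
\int\prod_{j\geq1}\Delta_{P_j}(x_j)\,d\sigma>0 .
$$
A good sequence remains good when its terms are replaced by subsets.

\begin{lemma}
\label{lem:moves}
Let $(P_j)$ be good, and put $P_0=\emptyset$.
\begin{itemize}
\item[(a)] For every $\tau\colon P_1\to[r]$ there are arbitrarily large $n$ such that $T^na\in E_\tau$ and $\bigl(P_j\cup(n+P_{j+1})\bigr)_{j\geq1}$ is good.
\item[(b)] There are arbitrarily large $n$ such that $\bigl(P_j\cup(n+P_{j-1})\bigr)_{j\geq1}$ is good.
\end{itemize}
\end{lemma}

\begin{proof}
Take $f_j=\Delta_{P_j}$ and $g=\one_{E_\tau}$. We have $\E(g\mid\CD)\geq f_1$. As the nilfactor is contained in $\CD$, it follows that $\bar g\geq\bar f_1$, and Proposition~\ref{prop:key} applies.

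The $j$-th marginal of $\sigma$ is at most $j\mu$. So by~\eqref{eq:product}, the upper limits in~\eqref{eq:plus} and~\eqref{eq:minus} do not change when $f_j\cdot f_{j\pm1}\circ T^n$ is replaced by $\Delta_{P_j\cup(n+P_{j\pm1})}$. In each of the resulting averages, the term of index $n$ must be positive for infinitely many $n$.
\end{proof}

\subsection{Conclusion}

Given $b_1,\dots,b_n$ and $t_1,\dots,t_k$, write
$$
P_j(n,k)=\bigl\{t_{j+|G|}+b_G\colon G\subset[n],\ j+|G|\leq k\bigr\}.
$$
We say that $(n,k)$ is \emph{reached} if the sequence $(P_j(n,k))_{j\geq1}$ is good and if, for each $j$, distinct sets $G$ give distinct elements of $P_j(n,k)$. We start with $t_1=\dots=t_K=0$. By~\eqref{eq:start}, $(0,K)$ is reached.

Assume that $(n,k)$ is reached, where $k=K+n$. Every $G\subset[n]$ contributes an element to $P_1(n,k)$, and we define $\tau$ on this set by
$$
\tau(t_{1+|G|}+b_G)=\chi(G\cup\{n+1\}).
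$$
Let $b_{n+1}$ be a large integer given by Lemma~\ref{lem:moves}(a). Since $T^{b_{n+1}}a\in E_\tau$, relation~\eqref{eq:univ} holds for every $F$ with largest element $n+1$. Moreover
$$
P_j(n+1,k)=P_j(n,k)\cup\bigl(b_{n+1}+P_{j+1}(n,k)\bigr).
$$
These unions are disjoint if $b_{n+1}$ is large enough, and so $(n+1,k)$ is reached.

Next let $u$ be a large integer given by Lemma~\ref{lem:moves}(b) for the sequence $(P_j(n+1,k))$, and put $t_{k+1}=t_k+u$. The new elements of $P_j(n+1,k+1)$ are the numbers $u+t_k+b_G$ with $G\subset[n+1]$ and $j+|G|=k+1$. For these we have $j\geq K\geq2$, so that $t_k+b_G\in P_{j-1}(n+1,k)$. Therefore
$$
P_j(n+1,k+1)\subset P_j(n+1,k)\cup\bigl(u+P_{j-1}(n+1,k)\bigr),
$$
with the convention $P_0=\emptyset$. The new elements are distinct from each other, and they are distinct from the old ones if $u$ is large. Thus $(n+1,k+1)$ is reached, and the induction continues.
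\qed

\section{Proof of Theorem~\ref{th:dyn}(ii)}
\label{sec:graph}

The system may now be a finite extension of its Kronecker factor, and then a single fiber cannot carry all the patterns. We therefore give each pattern its own fiber.

\subsection{Using the Kronecker factor}

In this section $Z$ denotes the Kronecker factor: a compact abelian group with Haar measure $dz$, and a rotation by an element $\alpha$ with dense multiples. By Lemma~\ref{lem:cont} we assume that $\pi\colon X\to Z$ is continuous, and we normalize it by $\pi(a)=0$. Let $a$ be generic along $\bPhi$. The subgroup $2Z$ has index at most $2$, so the image of $dz$ under $z\mapsto2z$ is at most $2\,dz$. We write
$$
\phi_c=\E(\one_{E_c}\mid Z),\qquad\psi_\tau=\E(\one_{E_\tau}\mid Z),\qquad U=\{z\colon\phi_c(z)>0\text{ for all }c\}.
$$
By hypothesis $U$ has positive measure.

The function $y\mapsto\int\one_U(z)\one_U(2z-y)\,dz$ is continuous and has a positive integral. Hence it is positive at $t\alpha$ for some $t\geq0$. We replace $a$ by $T^ta$ and $\pi$ by $\pi-t\alpha$, which replaces $U$ by $U-t\alpha$. We still have $\pi(a)=0$, and now
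\begin{equation}
\label{eq:start2}
\int\one_U(z)\one_U(2z)\,dz>0 .
\end{equation}

\subsection{Compatible families}

A finite family $(V_i)_{i\in I}$ of Borel subsets of $Z$ is \emph{compatible} if the set
$$
\Bigl\{z\in\prod_{i\in I}V_i\colon z_i+z_{i'}\in U\text{ for all }i,i'\in I\Bigr\}
$$
has positive Haar measure in $Z^I$. The case $i=i'$ is included.

\begin{lemma}
\label{lem:dup}
If $(V_i)_{i\in I}$ is compatible, $J$ is finite and $\kappa\colon J\to I$ is any map, then $(V_{\kappa(j)})_{j\in J}$ is compatible.
\end{lemma}

\begin{proof}
For $h\in Z^J$ consider
$$
\int_{Z^I}\prod_j\one_{V_{\kappa(j)}}(z_{\kappa(j)}+h_j)\prod_{j,j'}\one_U(z_{\kappa(j)}+z_{\kappa(j')}+h_j+h_{j'})\,dz .
$$
This is positive at $h=0$, and it is continuous in $h$ because translations are continuous in $L^1$. Its integral over $h$ is thus positive, and this integral is the measure in question.
\end{proof}

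We call a finite set $P\subset\Z$ \emph{free} if the family of the sets $\{\psi_\tau>0\}$, for $\tau\colon P\to[r]$, is compatible. By~\eqref{eq:start2} and Lemma~\ref{lem:dup}, a family of $r$ copies of $U$ is compatible. Hence $\{0\}$ is free.

\begin{lemma}
\label{lem:free}
Let $P$ be free and $\tau_*\colon P\to[r]$. There are arbitrarily large $n$ such that $T^na\in E_{\tau_*}$ and $P\cup\{n\}$ is free.
\end{lemma}

\begin{proof}
Let $J=[r]^P\times[r]$. For $z\in Z^J$ put $H(z)=\prod_{j,j'\in J}\one_U(z_j+z_{j'})$. For $n\in\N$ and $y\in Z$ define
\begin{align*}
\gamma(n)&=\int_{X^J}H\bigl((\pi x_j)_{j\in J}\bigr)\prod_{j=(\tau,c)}\one_{E_\tau}(x_j)\one_{E_c}(T^nx_j)\,d\mu^J(x);\\
\Gamma(y)&=\int_{Z^J}H(z)\prod_{j=(\tau,c)}\psi_\tau(z_j)\phi_c(z_j+y)\,dz .
\end{align*}
The function $\Gamma$ is continuous. If $n\notin P$ and $\gamma(n)>0$, then conditioning on $Z^J$ shows that $P\cup\{n\}$ is free.

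The difference $\prod_{j=(\tau,c)}\one_{E_c}(x_j)-\prod_{j=(\tau,c)}\phi_c(\pi x_j)$ is a finite sum of tensor products, each having a factor orthogonal to the Kronecker factor. The spectral measure of such a product under $T\times\dots\times T$ is a convolution with a continuous measure, and so it is continuous. By Wiener's lemma, the averages of $|\gamma(n)-\Gamma(n\alpha)|$ along $\bPhi$ tend to $0$. Since $n\alpha=\pi(T^na)$ and $a$ is generic,
$$
\av\one_{E_{\tau_*}}(T^na)\,\gamma(n)\to\int_Z\psi_{\tau_*}(y)\,\Gamma(y)\,dy .
$$
This limit is positive by Lemma~\ref{lem:dup}, applied with the index set $J\cup\{*\}$ and the map $\kappa(\tau,c)=\tau$, $\kappa(*)=\tau_*$.
\end{proof}

\subsection{Conclusion}

Assume that $P=\{0,b_1,\dots,b_n\}$ is free. Put $\tau_*(0)=\chi(\{n+1\})$ and $\tau_*(b_i)=\chi(\{i,n+1\})$. Let $b_{n+1}>\max P$ be given by Lemma~\ref{lem:free}. Then $P\cup\{b_{n+1}\}$ is free, and~\eqref{eq:univ} holds for the sets $F$ with $|F|\leq2$ and largest element $n+1$. We conclude by induction.
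\qed

\section{Proof of Theorem~\ref{th:exact}}
\label{sec:converse}

\subsection{The lower bound}

Assume that $\dd_\mu(L)<\delta(\CD)$. Consider the point $a'=(a,\one_L)$ in the product of two shifts, and let $E_L$ be the cylinder corresponding to $L$. Along a suitable F\o lner sequence, $a'$ is generic for a measure that projects to $\mu$ and gives $E_L$ a mass less than $\delta(\CD)$. Since $\mu$ is ergodic, some ergodic component $\mu'$ of this measure has the same two properties and is carried by the forward orbit closure of $a'$. So $a'$ is generic for $\mu'$ along some F\o lner sequence.

Let $\CD'$ be the distal factor of $\mu'$. It is a distal extension of $\CD$, and such an extension is relatively disjoint from every weakly mixing extension of $\CD$ (see~\cite{F2,G}). Hence $\E_{\mu'}(\one_{E_c}\mid\CD')=\E_\mu(\one_{E_c}\mid\CD)$, and
$$
\int\min_c\E_{\mu'}(\one_{E_c\setminus E_L}\mid\CD')\,d\mu'\geq\delta(\CD)-\mu'(E_L)>0 .
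$$
By Theorem~\ref{th:dyn}(i), $(A_1\setminus L,\dots,A_r\setminus L)$ is universal.

The argument for $\CK$ is the same, with Theorem~\ref{th:dyn}(ii). Here the conditional expectations agree because a function with continuous spectral measure is orthogonal to the eigenfunctions of every extension.

\subsection{Descent along the distal tower}

A factor map between topological systems is \emph{isometric} if there is a continuous invariant function on the set of pairs of points in a common fiber whose restriction to each fiber is a distance. We use Furstenberg's structure theorem~\cite{F1}. A minimal distal system $Y$ is the last term of a transfinite tower of factors $\pi_\beta\colon Y\to Y_\beta$, where $Y_0$ is a point, each $Y_{\beta+1}\to Y_\beta$ is isometric, and the factor at a limit ordinal is the inverse limit of the preceding ones.

We fix a coloring $\chi$ with the following property.
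\begin{itemize}
\item[(R)]
For every finite family $\CG$ of finite, possibly empty, subsets of $\N$ and every $\tau\colon\CG\to[r]$, there exists $n$, larger than all the elements of these sets, with $\chi(G\cup\{n\})=\tau(G)$ for all $G\in\CG$.
\end{itemize}
Such a coloring exists, since there are countably many requirements and we can devote a different $n$ to each.

\begin{proposition}
\label{prop:descent}
Let $(Y,S)$ be minimal and distal, let $y_0\in Y$, and let $C_1,\dots,C_r$ be closed sets with empty intersection. Then the sets $\{n\in\N\colon S^ny_0\in C_c\}$ do not form a universal tuple. If $Y=Y_d$ for a finite $d$, they do not form a $(d+1)$-universal tuple.
\end{proposition}

\begin{proof}
Let $\CC$ be a finite family of closed subsets of $Y$ with empty intersection. Its \emph{rank} is the least $\beta$ such that $\bigcap_{C\in\CC}\pi_\beta(C)=\emptyset$. By compactness the rank is either $0$ or a successor ordinal. It is $0$ exactly when a member of $\CC$ is empty.

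Assume that $\CC$ has rank $\beta+1$. We claim that there is $M$ such that, for all integers $n_1,\dots,n_M$, the family
\begin{equation}
\label{eq:derived}
\Bigl\{\bigcap_{i=1}^MS^{-n_i}C^{(i)}\colon C^{(1)},\dots,C^{(M)}\in\CC\Bigr\}
\end{equation}
has empty intersection and rank at most $\beta$.

We measure diameters in the fibers of $Y_{\beta+1}\to Y_\beta$ with the invariant distance. By compactness there is $\theta>0$ such that no subset of a fiber of diameter less than $\theta$ meets all the sets $\pi_{\beta+1}(C)$, $C\in\CC$. By uniform continuity of the distance, there is $M$ such that every fiber is a union of $M$ sets of diameter less than $\theta$. Let $y\in Y_\beta$, and let $B_1,\dots,B_M$ be such sets for the fiber above $y$. Each $S^{n_i}B_i$ lies in a fiber and has diameter less than $\theta$. It therefore misses $\pi_{\beta+1}(C^{(i)})$ for some $C^{(i)}\in\CC$. The corresponding member of~\eqref{eq:derived} has no point above $y$. This proves the claim.

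Now suppose that $(b_i)$ and $(t_k)$ realize the coloring $\chi$. We start from $\{C_1,\dots,C_r\}$ and apply the claim repeatedly, each time taking for the $n_i$ a block of terms of $(b_i)$ not used before. The rank decreases strictly, so it reaches $0$ after a finite number $m\geq0$ of steps. Let $\CG$ be the family of the sets consisting of one index from each of the $m$ blocks. Every member of the final family has the form $\bigcap_{G\in\CG}S^{-b_G}C_{\tau(G)}$. Thus there is $\tau\colon\CG\to[r]$ with
$$
\bigcap_{G\in\CG}S^{-b_G}C_{\tau(G)}=\emptyset .
$$
Let $n$ be given by (R). All the sets $G\cup\{n\}$ have $m+1$ elements. By~\eqref{eq:univ}, the point $S^{t_{m+1}+b_n}y_0$ belongs to this empty intersection, a contradiction.

If $Y=Y_d$ then $m\leq d$, and only sums of at most $d+1$ terms were used.
\end{proof}

\subsection{The upper bound}

By a theorem of Lindenstrauss~\cite{Li}, every ergodic distal system is isomorphic to a minimal topologically distal system endowed with an invariant measure. Let $(Y,\nu,S)$ be such a model of $\CD$, and write $\phi_c=\E_\mu(\one_{E_c}\mid Y)$. Let $y_0$ and $\bPhi$ be given by Lemma~\ref{lem:cont}. In particular $a$ is generic for $\mu$ along $\bPhi$.

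Let $\ve>0$. Partition $Y$ into $r$ Borel sets, on the $c$-th of which $\phi_c=\min_{c'}\phi_{c'}$. Enlarging these sets slightly, we obtain an open cover $(V'_c)$ with
$$
\sum_c\int_{V'_c}\phi_c\,d\nu<\delta(\CD)+\ve .
$$
Choose an open cover $(V_c)$ with $\overline{V_c}\subset V'_c$, and let
$$
L=\Bigl\{n\in\N\colon(T^na,S^ny_0)\in\bigcup_cE_c\times\overline{V_c}\Bigr\}.
$$
The union is closed, so the upper density of $L$ along $\bPhi$ is at most its measure. Thus $\dd_\mu(L)<\delta(\CD)+\ve$.

The closed sets $C_c=Y\setminus V_c$ have empty intersection, and $A_c\setminus L\subset\{n\colon S^ny_0\in C_c\}$. By Proposition~\ref{prop:descent}, $(A_1\setminus L,\dots,A_r\setminus L)$ is not universal.

For the second formula we take for $Y$ the Kronecker factor, which is an isometric extension of a point, and use Proposition~\ref{prop:descent} with $d=1$.
\qed

\section{Proof of Proposition~\ref{prop:morse}}
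\label{sec:morse}

The Thue--Morse system is uniquely ergodic and does not have discrete spectrum. By Theorem~\ref{th:dyn}(ii) the pair is $2$-universal.

Suppose that $t$ and $(b_i)$ realize, on the sets with at most three elements, a $2$-coloring satisfying (R). Write $s$ for the binary sum of digits and $v$ for the $2$-adic valuation. Fix $N$. By (R), as $j>N+2$ varies, the vector
$$
\bigl(s(t+b_2+b_i+b_j)-s(t+b_1+b_i+b_j)\bmod2\bigr)_{3\leq i\leq N+2}
$$
takes all $2^N$ values. We have $s(n)-s(n-1)=1-v(n)$. So this vector is determined by the parities of the numbers $v(b_j+p)$, where $p$ runs over a set $P$ that does not depend on $j$ and has at most $N(b_2-b_1)$ elements.

Let $p_0\in P$ maximize $v(b_j+p)$, and let $v_0$ be the maximum. Then $v(b_j+p)=\min\bigl(v_0,v(p-p_0)\bigr)$ for all $p\in P$. The parities are thus determined by $p_0$, by the parity of $v_0$, and by the set $\{p\in P\colon v(p-p_0)<v_0\}$. Given $p_0$, this set takes at most $|P|$ values. Hence $2^N\leq2N^2(b_2-b_1)^2$, which is false for large $N$.
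\qed

\begin{thebibliography}{99}

\bibitem{AJS}
E.~Ackelsberg, A.~Jamneshan and O.~Shalom.
\newblock Unique ergodicity of systems of finite order and the density finite sums theorem in arbitrary abelian groups.
\newblock arXiv:2611.09333, 2026.

\bibitem{BHK}
V.~Bergelson, B.~Host and B.~Kra.
\newblock Multiple recurrence and nilsequences.
\newblock {\em Invent. Math.}, 160:261--303, 2005.

\bibitem{F1}
H.~Furstenberg.
\newblock The structure of distal flows.
\newblock {\em Amer. J. Math.}, 85:477--515, 1963.

\bibitem{F2}
H.~Furstenberg.
\newblock Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions.
\newblock {\em J. Anal. Math.}, 31:204--256, 1977.

\bibitem{G}
E.~Glasner.
\newblock {\em Ergodic Theory via Joinings.}
\newblock American Mathematical Society, Providence, RI, 2003.

\bibitem{HKR}
F.~Hern\'andez, I.~Kousek and T.~Radi\'c.
\newblock On density analogs of Hindman's finite sums theorem.
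\newblock Preprint, 2025.

\bibitem{H}
B.~Host.
\newblock A short proof of a conjecture of Erd\H os proved by Moreira, Richter and Robertson.
\newblock {\em Discrete Anal.}, Paper No.~19, 2019.

\bibitem{HK1}
B.~Host and B.~Kra.
\newblock Nonconventional ergodic averages and nilmanifolds.
\newblock {\em Ann. of Math. (2)}, 161:397--488, 2005.

\bibitem{HK2}
B.~Host and B.~Kra.
\newblock Uniformity seminorms on $\ell^\infty$ and applications.
\newblock {\em J. Anal. Math.}, 108:219--276, 2009.

\bibitem{Hu}
W.~Huang.
\newblock Tame systems and scrambled pairs under an abelian group action.
\newblock {\em Ergodic Theory Dynam. Systems}, 26:1549--1567, 2006.

\bibitem{KL}
D.~Kerr and H.~Li.
\newblock Independence in topological and $C^*$-dynamics.
\newblock {\em Math. Ann.}, 338:869--926, 2007.

\bibitem{Ko}
J.~Konieczny.
\newblock Gowers norms for the Thue--Morse and Rudin--Shapiro sequences.
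\newblock {\em Ann. Inst. Fourier}, 69:1897--1913, 2019.

\bibitem{KMRR1}
B.~Kra, J.~Moreira, F.~K. Richter and D.~Robertson.
\newblock Infinite sumsets in sets with positive density.
\newblock {\em J. Amer. Math. Soc.}, 37:637--682, 2024.

\bibitem{KMRR2}
B.~Kra, J.~Moreira, F.~K. Richter and D.~Robertson.
\newblock A proof of Erd\H os's $B+B+t$ conjecture.
\newblock {\em Commun. Amer. Math. Soc.}, 4:480--494, 2024.

\bibitem{KMRR3}
B.~Kra, J.~Moreira, F.~K. Richter and D.~Robertson.
\newblock The density finite sums theorem.
\newblock {\em Invent. Math.}, published online, 2025.

\bibitem{Le}
A.~Leibman.
\newblock Pointwise convergence of ergodic averages for polynomial actions of $\Z^d$ by translations on a nilmanifold.
\newblock {\em Ergodic Theory Dynam. Systems}, 25:215--225, 2005.

\bibitem{LS}
S.~Li and Y.~Su.
\newblock Solutions to several problems on infinite sumset configurations.
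\newblock arXiv:2610.39637, 2026.

\bibitem{Li}
E.~Lindenstrauss.
\newblock Measurable distal and topological distal systems.
\newblock {\em Ergodic Theory Dynam. Systems}, 19:1063--1076, 1999.

\bibitem{MRR}
J.~Moreira, F.~K. Richter and D.~Robertson.
\newblock A proof of a sumset conjecture of Erd\H os.
\newblock {\em Ann. of Math. (2)}, 189:605--652, 2019.

\bibitem{Z}
R.~J. Zimmer.
\newblock Ergodic actions with generalized discrete spectrum.
\newblock {\em Illinois J. Math.}, 20:555--588, 1976.

\end{thebibliography}

\end{document}
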